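\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ssll}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ut}{\widetilde{\mathcal{U}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Rc}{\check{R}}
\newcommand{\ox}{\otimes}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}{Proposition}
\theoremstyle{definition}
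\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Enveloping Algebras of Quantum Lie Algebras\\ and Representations of Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simple Lie algebra and every highest weight, the commutation
relations of the corresponding quantum Lie algebra, together with at most two
relations between central elements, are shown to define the locally finite
part of the quantised enveloping algebra. A Poincar\'e-Birkhoff-Witt theorem
holds modulo central torsion. This yields a Schur-Weyl duality with the braid
group on $V^{\ox n}$ for an arbitrary irreducible module $V$, in a range of
highest weights growing linearly with $n$. In this range, for positive or
transcendental $q$, the Zariski closure of the braid group contains the
product of the special linear groups of the multiplicity spaces.
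\end{abstract}

\section{Introduction}

A classical enveloping algebra is defined by its commutation relations and by
nothing else. Lyubashenko and Sudbery \cite{LS} proposed that every quantised
enveloping algebra should have a description of the same kind. To each
irreducible module $V$ they attached a finite-dimensional subspace $\Lb$ of
$U_q(\g)$, whose elements satisfy quadratic relations expressing the adjoint
bracket as a deformed commutator. For the vector representation of $\ssll(n)$
they conjectured that these relations and one central relation define the
locally finite part. They also expected a curved Poincar\'e-Birkhoff-Witt (PBW)
theorem, identifying the algebra with the polynomial functions on a variety.
They proved both statements for $\ssll(2)$.

We settle these questions for every simple Lie algebra, every non-trivial
irreducible $V$, and every $q$ which is not a root of unity. Let $\B$ be the
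algebra defined by the commutation relations of $\Lb$. At most two central
relations turn $\B$ into the locally finite part (Theorem~\ref{pres}). The
homogeneous relations missing from $\B$ are accounted for by the symmetries of
the Dynkin diagram and by the torsion of a single central element
(Theorem~\ref{pbw}).

The second result has consequences which can be stated without mentioning
quantum Lie algebras, because the part of $\B$ of degree $n$ is dual to the
commutant of the braid group $\Br_n$ in $V^{\ox n}$. Suppose for simplicity
that no non-trivial diagram automorphism fixes $V$, and that $q$ is positive or
transcendental. We show that there is a constant $k$ such that $\Br_n$ acts
irreducibly on every non-zero space
\[ W_\nu=\Hom_{U_q(\g)}(V_\nu,V^{\ox n}),\qquad n\ge k(|\nu|+1), \]
where $|\nu|$ is twice the height of $\nu$. Moreover the Zariski closure of its
image contains $\prod_\nu SL(W_\nu)$ (Theorem~\ref{dense}). This range covers all
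but an exponentially small fraction of $V^{\ox n}$.

The results have the following limits.

1. The dimension of $\Lb$ is $(\dim V)^2$, not $\dim\g$. Outside type $A$ the
classical dimension is incompatible with ad-invariance and quadratic-linear
relations, as Donin showed \cite{Donin}.

2. The subalgebra generated by $\Lb$ is the locally finite part belonging to
the lattice spanned by the weights of $V$. This can be made the full weight
lattice except in type $D_{2m}$, where it has index at least 2.

3. The torsion in the PBW theorem does occur, and some restriction on $\nu$ is
necessary, however large $n$ is (Section~\ref{ex}). Our constant $k$ comes from
a finiteness theorem and is not explicit.

4. The commutant of the braid group is found for all $q$ which are not roots of
unity. To deduce irreducibility we use complete reducibility, and this is the
reason for taking $q$ positive or transcendental in Section~\ref{braid}.

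Section 2 describes the centre and the defining relations. Section 3 contains
the PBW theorem and its dual form. In Section 4 this is applied to $\g$ and to
$\g\oplus\g$ to obtain the theorem on braid groups, and Section 5 gives examples.
Two lemmas are proved in an appendix.

The algebra $\B$ is Majid's enveloping algebra of a braided Lie algebra
\cite{Maj,GM}, also known as the reflection equation algebra. For the vector
representations of the classical groups its presentation goes back to
\cite{FRT,Hay}. Etingof and Neshveyev \cite{EN} obtained presentations of other
quantised function algebras by using further invariant tensors. Schur-Weyl
duality with the braid group is known for particular modules: the vector
representations, the modules of $\ssll(2)$ and the seven-dimensional module of
$G_2$ \cite{Jim,LZ,Mor}, with related results in type $E$ \cite{Wen}. Density is
known for the Hecke and Birman-Murakami-Wenzl representations
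\cite{FLW,Kup,Mar}. These works use the explicit structure of the centraliser
algebras and do not restrict $\nu$. We know of no earlier result of either kind
for an arbitrary highest weight. Our Lemma~\ref{rigid} adapts a theorem and a
method of Neshveyev and Tuset \cite{NT}, and the passage from tensor squares to
density is Larsen's alternative \cite{Katz}.

{\em Notation.}\quad The ground field is $\CC$. We write
$\Delta(x)=\sum x_{(1)}\ox x_{(2)}$ and $\ad x(y)=\sum x_{(1)}yS(x_{(2)})$. If
$Y$ is a matrix over an algebra, $Y^{\ox n}$ has entries
$y_{i_1j_1}\cdots y_{i_nj_n}$. For a weight $\nu$ we put
\[ c(\nu)=(\nu,\nu+2\rho),\qquad |\nu|=\langle\nu,2\rho^\vee\rangle,\qquad
\nu^*=-w_0\nu . \]
Thus $|\nu|$ is additive, and is a positive integer if $\nu\ne0$ is dominant.

\section{General Structure of the Enveloping Algebra}

We allow $\g$ to be semisimple, with the short roots of each simple factor of
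squared length 2. Let $q$ be non-zero and not a root of unity, and fix a root of
$q$ such that $q^{(\mu,\nu)}$ is defined for all weights. Let $\UU$ be the
simply-connected quantised enveloping algebra, and let $V=V_\lambda$ be a
finite-dimensional simple module of type 1, with $\lambda$ non-zero on every
simple factor. Write $X$ for the lattice spanned by the weights of $V$, and
$X^+$ for its dominant part. Tensor products decompose as they do classically,
so every $V_\nu$ with $\nu\in X^+$ is a summand of a tensor power of $V$.

We use two standard facts about the braiding $\Rc=\text{flip}\circ R$
\cite{ChaP}.

\medskip\noindent (R1) $R$ is the product of the diagonal operator
$q^{(\mu,\nu)}$ and $1+\sum_{\beta>0}\Theta_\beta$. Here $\Theta_\beta$ raises the
weight of the first factor by $\beta$ and lowers that of the second, and
$\Theta_{\alpha_i}$ is a non-zero multiple of $E_i\ox F_i$.

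\medskip\noindent (R2) On a summand $V_\kappa$ of $V_\mu\ox V_\nu$ the double
braiding is $q^{c(\kappa)-c(\mu)-c(\nu)}$. On a summand $V_\kappa$ of $V^{\ox n}$
the full twist is $q^{c(\kappa)-nc(\lambda)}$.

\medskip
Let $\Lambda$ be the group of automorphisms of the Dynkin diagram which fix
$\lambda$. Each $\tau\in\Lambda$ acts on $\UU$, and on $V$ by the operator $\tau_V$
which fixes the highest-weight vector. The operator $\tau_V\ox\tau_V$ commutes
with $\Rc$.

Let $\OO$ be the Hopf algebra of matrix coefficients of the $V_\nu$, $\nu\in X^+$,
and let $u$ be the matrix of coefficients of $V$. Its entries generate $\OO$,
with defining relations
\begin{equation}\label{O}
u^{\ox b}f=f\,u^{\ox a}\qquad\text{for all }a,b\ge 0,\quad
f\in\Hom_\UU(V^{\ox a},V^{\ox b}).
\end{equation}
Indeed, these relations reduce any monomial to coefficients of one fixed copy of
each $V_\nu$, and those are independent. Define $J:\OO\to\UU$ by
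$J(a)=(a\ox\id)(R_{21}R)$. The image $\Lb$ of the coefficients of $V$ is an
ad-invariant left coideal. Up to conventions it is the space $\Lb$ of \cite{LS}.

\begin{defn}
The {\em enveloping algebra} $\B$ is the quotient of the tensor algebra of $\Lb$
by the commutation relations
\begin{equation}\label{comm}
x\ox y=\sum\ad x_{(1)}(y)\ox x_{(2)}\qquad(x,y\in\Lb).
\end{equation}
\end{defn}

If $\Lb$ is split as $\CC C_\lambda\oplus L$ with $C_\lambda$ central, then for
$x,y\in L$ these are the relations
$xy-m\circ\sigma(x\ox y)=C_\lambda[x,y]$ of \cite{LS}.

\begin{defn}
The bialgebra $\A$ is generated by the entries of a matrix $T$ acting on $V$,
with the relations $\Rc\,T^{\ox2}=T^{\ox2}\Rc$ \cite{FRT}.
\end{defn}

The algebra $\A$ is graded, and $T^{\ox n}$ commutes with $\Br_n$. There are
commuting left and right coactions of $\OO$, given by $T\mapsto uT$ and
$T\mapsto Tu$. Weights and isotypic components in $\A$ will always refer to the
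right coaction, that is, to the action of $\UU$ on $v$ in the element
$\varphi(T^{\ox n}v)$. The two algebras are related as follows.

\begin{thm}[\cite{JL,BS,VY}; \cite{Maj,GM,DM}]\label{known}
\hfill
\begin{enumerate}
\item The map $J$ is injective. Its image $\F$ is the sum of the Joseph-Letzter
components of the locally finite part of $\UU$ indexed by $X^+$.
\item Every $\OO$-bicomodule algebra has a second, functorial, product $\bullet$,
obtained by applying $R$-matrices through the two coactions before multiplying.
If $z$ is invariant under both coactions, then $z\bullet a=za$ and $a\bullet z=az$.
\item $J$ is a homomorphism for $\bullet$, and $(\A,\bullet)\cong\B$. The natural
map $\B\to\UU$ is the composite of $T\mapsto u$ with $J$.
\end{enumerate}
\end{thm}

Write $I_n$ for the space of invariants in $V^{\ox n}$, and $e$ for the greatest
common divisor of the $n>0$ with $I_n\neq0$. Our first result is

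\begin{thm}\label{pres}
There are homogeneous central elements $D_1,D_2\in\B$ such that
\[ \F\cong\B/(D_1-1,\ D_2-1). \]
If $\Lambda$ is trivial and $I_e\ne0$, a single relation $D_1=1$, of degree $e$, is
enough.
\end{thm}

The proof occupies the rest of the section. Let $\Z_n$ be the span of the elements
$\varphi(T^{\ox n}w)$ with $w\in I_n$. Put $\Z=\bigoplus_n\Z_n$, and let $\Z_+$ be its
part of positive degree.

\begin{lemma}\label{centre}
$\Z$ is a central sub-bialgebra of $\A$. It is the space of all right-invariant
elements, and its elements are also left-invariant.
\end{lemma}
\begin{proof}
We have $c(\kappa)>0$ for dominant $\kappa\ne0$. By (R2), the invariant projection onto
$I_n$ is therefore a polynomial in the full twist, and commutes with $T^{\ox n}$. So
$T^{\ox n}$ restricts to a matrix on $I_n$ whose entries span $\Z_n$. It follows that
$\Z$ is a subcoalgebra and is left-invariant. It is a subalgebra because
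$I_m\ox I_n\subseteq I_{m+n}$, and it contains all right-invariant elements by complete
reducibility. Finally, the braid which takes one strand past $n$ others acts on
$I_n\ox V$ as the flip. Since it commutes with $T^{\ox(n+1)}$, the elements of $\Z_n$
commute with the entries of $T$.
\end{proof}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{finite}
$\A$ is Noetherian, and the subalgebra $\A^+$ spanned by its highest-weight vectors is
finitely generated. In particular $\Z$, the part of $\A^+$ of weight zero, is finitely
generated.
\end{lemma}

\begin{lemma}\label{rigid}
Let $\Phi$ be a family of linear automorphisms of the spaces
$\Hom_\UU(V^{\ox a},V^{\ox b})$ which preserves identities, composition and tensor
products, and fixes $\Rc$. Then there is an operator $Y=s\tau_V$, with $s\in\CC^*$ and
$\tau\in\Lambda$, such that $\Phi(f)Y^{\ox a}=Y^{\ox b}f$ for all $f$.
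\end{lemma}

For any $Y=s\tau_V$, the substitution $T\mapsto Yu$ defines a homomorphism
$\psi_Y:\A\to\OO$. It takes scalar values on $\Z$, and so restricts to a character
$z_Y$ of $\Z$. For fixed $\tau$ we call the set of these characters a {\em line}.

\begin{propn}\label{fibre}
Every character of $\Z$ which does not vanish on $\Z_+$ is of the form $z_Y$. For each
$Y$, the kernel of $\psi_Y$ is generated by the kernel of $z_Y$.
\end{propn}
\begin{proof}
Let $z$ be such a character, and put $\A_z=\A/(\ker z)\A$. The projection of $\A$ onto
its invariants is $\Z$-linear. Hence $\A_z\ne0$, and the right-invariant elements of
$\A_z$ are the scalars.

We first show that $T$ is invertible over $\A_z$. For some $n>0$, the matrix
$T^{\ox n}$ restricts to a non-zero numerical matrix on $I_n$. So $T^{\ox n}w=w'$ for some
$w,w'\in I_n$ with $w'\ne0$. Write $w=\sum v_j\ox w_j$ and $w'=\sum v_i\ox w_i'$, where
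$(v_i)$ is a basis of $V$. Since $V$ is simple, the $w_i'$ are independent; choose
functionals $\varphi_l$ with $\varphi_l(w_i')=\delta_{il}$. Then
\[ \sum_j t_{ij}\,\varphi_l\bigl(T^{\ox(n-1)}w_j\bigr)=\delta_{il}, \]
so $T$ has a right inverse. The same argument, applied to invariant covectors and the
last tensor factor, gives a left inverse. It follows that every $T^{\ox n}$ is
invertible.

For $f\in\Hom_\UU(V^{\ox a},V^{\ox b})$ put
\[ \Phi(f)=T^{\ox b}f\,(T^{\ox a})^{-1}. \]
By \eqref{O} this matrix is unchanged by the right coaction $T\mapsto Tu$, so its
entries are scalars. Applying the left coaction to $\Phi(f)T^{\ox a}=T^{\ox b}f$ gives
$\Phi(f)u^{\ox a}=u^{\ox b}\Phi(f)$, so $\Phi(f)$ is an intertwiner. The map $\Phi$ is
injective, hence bijective, on each space of intertwiners. It preserves identities,
composition and tensor products, and it fixes $\Rc$. Let $Y$ be the operator given by
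Lemma~\ref{rigid}. Regarding $w\in I_n$ as a map $\CC\to V^{\ox n}$, we get
$T^{\ox n}w=\Phi(w)=Y^{\ox n}w$. Thus $z=z_Y$.

Now let $Y$ be any operator $s\tau_V$ with $z=z_Y$. Then $\psi_Y$ factors through $\A_z$,
and applying it to the definition of $\Phi$ gives $\Phi(f)Y^{\ox a}=Y^{\ox b}f$. Hence
the matrix $Y^{-1}T$ over $\A_z$ satisfies \eqref{O}. So $u\mapsto Y^{-1}T$ is a
homomorphism $\OO\to\A_z$ inverse to $\psi_Y$.
\end{proof}

\begin{propn}\label{det}
There is a homogeneous element $D\in\Z_+$ such that $\Z/D\Z$ is finite-dimensional and
$\Z[D^{-1}]$ is a finite product of graded rings of Laurent polynomials in one variable,
one for each line.
\end{propn}
\begin{proof}
Choose $m$ such that $\Z_1,\dots,\Z_m$ generate $\Z$. Let $D$ be the product of the
determinants of $T^{\ox n}$ on $I_n$ for $1\le n\le m$. No $z_Y$ vanishes on $D$, so by
Proposition~\ref{fibre} the finitely generated algebra $\Z/D\Z$ has only one character.
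It is therefore finite-dimensional.

The bialgebra $\Z[D^{-1}]$ is a quotient of the coordinate ring of $\prod GL(I_n)$. A
quotient bialgebra of a commutative Hopf algebra is a Hopf algebra \cite{Nic}, so
$\Z[D^{-1}]$ is reduced by Cartier's theorem. Its spectrum is the union of the finitely
many lines. These are the orbits of the action of $\CC^*$ defined by the grading. They
all have dimension one, and so they are closed. The ring is thus a product of reduced
graded rings, each with a single orbit, and such a ring is a ring of Laurent polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pres}]
By Theorem~\ref{known}, Lemma~\ref{centre} and Proposition~\ref{fibre}, the map
$\B\to\F$ is onto, $\Z$ is central in $\B$, and the kernel is generated by $\ker z_1$. It
remains to find generators for this ideal of $\Z$.

The factor of $\Z[D^{-1}]$ belonging to the line through $z_1$ is $\CC[y^{\pm e}]$, where
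$a\in\Z_n$ has image $z_1(a)y^n$. Take a homogeneous element of $\Z_+$ which vanishes on
the other lines but not at $z_1$. For every large multiple $n$ of $e$ we have $I_n\ne0$,
so $z_1$ is non-zero on $\Z_n$. Multiplying by elements of degrees $n$ and $n+e$, we
obtain $D_1,D_2$ which vanish on the other lines, satisfy $z_1(D_i)=1$, and have degrees
$d_1,d_2$ with greatest common divisor $e$. No character of $\Z/(D_1-1)$ vanishes on $D$,
so $D$ is invertible there. Hence
\[ \Z/(D_1-1,D_2-1)=\CC[y^{\pm e}]/(y^{d_1}-1,\,y^{d_2}-1)=\CC . \]
If $\Lambda$ is trivial there is only one line. If also $I_e\neq0$, we can take
$D_1=D_2\in\Z_e$.
\end{proof}

\section{The Poincar\'e-Birkhoff-Witt Theorem}

Let $\N$ be the graded ideal of elements annihilated by a power of $D$. By
Theorem~\ref{known} it is the same subspace in $\A$ as in $\B$, and it is stable under
both coactions.

\begin{thm}\label{pbw}
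\hfill
\begin{enumerate}
\item $\N_n$ is the intersection of the kernels of the maps $\psi_{\tau_V}$, $\tau\in\Lambda$,
on $\A_n$. In particular, if $\Lambda$ is trivial then $\B_n/\N_n\cong\Lb^{\,n}\subseteq\UU$,
and
\begin{equation}\label{dim}
\dim\B_n/\N_n=\sum_{V_\nu\subseteq V^{\ox n}}(\dim V_\nu)^2 ,
\end{equation}
each $\nu$ being counted once.
\item There is a constant $k$ such that $\N_n$ has no component of type $V_\nu$ when
$n\ge k(|\nu|+1)$.
\end{enumerate}
\end{thm}

Let $G\subset GL(V)$ be the connected group with Lie algebra $\g$. The right-hand side of
\eqref{dim} is the dimension of the space of homogeneous polynomial functions of degree
$n$ on the cone $\CC^*G\subset\End V$. So this is a PBW theorem of the curved kind proposed
in \cite{LS}.

\begin{proof}
1. Each $\psi_Y(D)$ is a non-zero scalar, so $\psi_Y(\N)=0$. Conversely, let $a\in\A_n$ be
killed by every $\psi_{\tau_V}$. By homogeneity it is killed by every $\psi_Y$. By
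Proposition~\ref{fibre} it then lies in $\mathfrak m\A[D^{-1}]$ for every maximal ideal
$\mathfrak m$ of $\Z[D^{-1}]$. A graded module over a ring of Laurent polynomials in a
variable of positive degree is free. Proposition~\ref{det} therefore shows that $a$
vanishes in $\A[D^{-1}]$, that is, $a\in\N$. Finally, $\psi_1(\A_n)$ is the space of
coefficients of $V^{\ox n}$, which gives \eqref{dim}.

2. Since $\A$ is Noetherian, $D^j\N=0$ for some $j$. If $D^ja\in\N$ then $a\in\N$, and so
\begin{equation}\label{AR}
\N\cap D^j\A=0 .
\end{equation}
As $\Z/D^j\Z$ is finite-dimensional, there is a $k$ such that $\Z_m\subseteq D^j\Z$ for all
$m\ge k$. By Lemma~\ref{finite} we may enlarge $k$ so that $\A^+$ is generated by
homogeneous weight vectors of degree at most $k$.

Consider a monomial in these generators, of degree $n$ and weight $\nu$. The weights of the
generators are dominant, so at most $|\nu|$ of its factors have non-zero weight. The other
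factors belong to $\Z$. They are central, and their total degree is at least $n-k|\nu|$. If
$n\ge k(|\nu|+1)$, the monomial therefore lies in $D^j\A$. By \eqref{AR}, $\N_n$ contains no
non-zero highest-weight vector of weight $\nu$.
\end{proof}

Let $\Ut=\UU\rtimes\Lambda$. It acts on $V^{\ox n}$, with $\tau$ acting as $\tau_V^{\ox n}$,
and this action commutes with $\Br_n$. The dual form of the theorem is

\begin{thm}\label{commutant}
If $n\ge k(|\nu|+1)$, every $\Br_n$-homomorphism from the $V_\nu$-isotypic component of
$V^{\ox n}$ into $V^{\ox n}$ is given by an element of $\Ut$.
\end{thm}
\begin{proof}
By the definition of $\A$, the dual of $\A_n$ is the commutant
$S_n=\End_{\Br_n}(V^{\ox n})$. An operator $x$ pairs with $\varphi(T^{\ox n}v)$ to give
$\varphi(xv)$. By part 1 of Theorem~\ref{pbw}, the annihilator of $\N_n$ is the image of
$\Ut$ in $S_n$. Let $p_\nu$ be the isotypic projection, which lies in the image of $\UU$.
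The $V_\nu$-component of $\A_n$ is dual to $S_np_\nu$, so part 2 says that
$S_np_\nu=\Ut p_\nu$. A homomorphism as in the statement, extended by zero on the other
components, belongs to $S_np_\nu$.
\end{proof}

\section{Representations of the Braid Group}\label{braid}

In this section $\g$ is simple, and either $q$ and its chosen root are positive or $q$ is
transcendental. For a simple $\Ut$-module $M$ occurring in $V^{\ox n}$, put
\[ W_n(M)=\Hom_{\Ut}(M,V^{\ox n}). \]
The highest weights $\nu$ of $M$ form an orbit of $\Lambda$, and we write $|M|$ for the
common value of $|\nu|$. If $\Lambda$ is trivial, the modules $M$ are just the $V_\nu$.

\begin{thm}\label{dense}
There is a constant $k'$ with the following properties. For any $n$, let $M$ run over the
simple $\Ut$-modules in $V^{\ox n}$ with $n\ge k'(|M|+1)$.
\begin{enumerate}
\item The group algebra of $\Br_n$ maps onto $\prod_M\End W_n(M)$.
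\item The Zariski closure of the image of $\Br_n$, or of the pure braid group, contains
$\prod_M SL(W_n(M))$.
\end{enumerate}
\end{thm}
\begin{proof}
If $q$ is transcendental, an automorphism of $\CC$ takes its chosen root to a positive
number. Such an automorphism preserves both assertions, so we may assume that $q$ is
positive. Then $V$ has a Hermitian inner product for which $\Rc$ is self-adjoint and the
image of $\Ut$ in $\End V^{\ox n}$ is closed under adjoints \cite{ChaP}. The image of
$\Br_n$ is also closed under adjoints. Hence all the representations below are completely
reducible. Part 1 follows from Theorem~\ref{commutant} and the double commutant theorem,
for any $k'\ge k$.

For part 2, apply Theorem~\ref{commutant} to the Lie algebra $\g\oplus\g$ and its module
$V\ox V$. The $n$th tensor power of this module is $V^{\ox n}\ox V^{\ox n}$, with the diagonal
action of $\Br_n$. Its group of diagram automorphisms is generated by $\Lambda\times\Lambda$
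and the interchange $\pi$ of the two factors. Take $k'$ to be at least $k$ and at least twice
the constant for this module.

Realise $W=W_n(M)$ and $W'=W_n(M')$ as the images of minimal self-adjoint idempotents $p,p'$
in the image of $\Ut$, with $p=p'$ if $M=M'$. By the theorem, every $\Br_n$-endomorphism of
$W\ox W'$ has the form
\[ (p\ox p')(x+x'\pi)(p\ox p'),\qquad x,x'\in\Ut\ox\Ut . \]
Now $p\Ut p=\CC p$, while $p\Ut p'=0$ if $M\ne M'$. Therefore
\begin{equation}\label{moments}
\dim\End_{\Br_n}(W\ox W)\le2,\qquad \End_{\Br_n}(W\ox W')=\CC\quad(M\ne M').
\end{equation}

Let $H$ be the Zariski closure of the image of $\Br_n$ in $\prod GL(W_n(M))$. It is reductive;
let $\mathfrak s$ be the derived algebra of its Lie algebra. We may ignore the factors of
dimension one.

Consider a single factor $W$. The commutants of $H$ in $W\ox W$ and in $W\ox W^*$ have the same
dimension, since both are the invariants in $W^{\ox2}\ox W^{*\ox2}$. By \eqref{moments},
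$\ssll(W)$ is an irreducible $H$-module. So either $\mathfrak s$ maps onto $\ssll(W)$, or the
image of $H$ in $PGL(W)$ is finite.

In the second case some power of the generator $\sigma_1$ is a scalar on $W$. Since $\sigma_1$
is self-adjoint, $\sigma_1^2=a^2$ for some $a>0$. The generators are conjugate, so the operators
$\sigma_i/a$ define a representation of the symmetric group. This preserves a non-degenerate
symmetric form. Hence $S^2W$ contains an invariant line, and $W\ox W$ has at least three
summands, contrary to \eqref{moments}. Thus $\mathfrak s$ maps onto $\ssll(W)$.

It follows that exactly one simple ideal $\mathfrak s_M$ of $\mathfrak s$ acts non-trivially on
$W_n(M)$. It is mapped isomorphically onto $\ssll(W_n(M))$ and is normalised by $H$. Suppose
that $\mathfrak s_M=\mathfrak s_{M'}$ with $M\ne M'$. The Casimir tensor of this ideal then acts
on $W\ox W'$ as a non-zero traceless operator commuting with $H$, again contrary to
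\eqref{moments}. So the ideals are distinct, and $\mathfrak s=\bigoplus_M\ssll(W_n(M))$. The
pure braid group has finite index, so its closure contains the identity component of $H$.
\end{proof}

\section{Examples}\label{ex}

In each of the following cases $\Lambda$ is trivial and $X$ is the whole weight lattice. The
proof of Theorem~\ref{pres} then presents the whole locally finite part of $\UU$ by the
commutation relations and central relations of the degrees shown.
\begin{center}
\begin{tabular}{c|c|c}
$\g$ & $V$ & degrees of the central relations\\ \hline
$A_m$ & vector & $m+1$\\
$B_m$ & spin & 2\\
$C_m$ & vector & 2\\
$D_m$, $m$ odd & half-spin & 4\\
$E_6$ & dimension 27 & 3\\
$E_7$ & dimension 56 & 2\\
$G_2$, $F_4$, $E_8$ & dimension 7, 26, 248 & 2 and 3
\end{tabular}
\end{center}
In the last row $e=1$, and the two relations come from the invariant bilinear and trilinear
forms. For $A_1$ we recover the presentation found in \cite{LS}.

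The part of $V^{\ox n}$ left out of Theorems~\ref{commutant} and~\ref{dense} is small. The
numbers $|\mu|$, for the weights $\mu$ of $V$, have mean zero. By Hoeffding's inequality, the
weight vectors of $V^{\ox n}$ with $|\mu|>n/k'-1$ span an exponentially small fraction of the
space. Each highest-weight vector generates a submodule whose dimension is bounded by a
polynomial in $n$, so the omitted components also form an exponentially small fraction.

They cannot all be included. Take $\g=\ssll(5)$ and $\lambda=\omega_1+\omega_3$, so that $\Lambda$
is trivial, and put $\nu=n\lambda-\alpha_1-\alpha_3$. The vectors of this weight lie in the $n$th
tensor power of the $(\ssll(2)\oplus\ssll(2))$-module generated by the highest-weight vector of
$V$. On that module $\Rc$ is, up to a scalar, the product of two copies of the braiding of
$\ssll(2)$. So $W_n(V_\nu)$ is, up to a character, the tensor square of the $(n-1)$-dimensional
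Burau representation. The interchange of the two factors commutes with $\Br_n$ and is not a
scalar when $n\ge3$. Hence $W_n(V_\nu)$ is reducible and $\N_n\ne0$ for every $n\ge3$.

\section{Appendix. Proofs of Lemmas \ref{finite} and \ref{rigid}}

\begin{proof}[Proof of Lemma~\ref{finite}]
We use the following criterion \cite[Proposition I.8.17]{BG}. An algebra generated by
$x_1,\dots,x_m$ is Noetherian if, for all $j<i$, there is a non-zero scalar $q_{ij}$ such that
$x_ix_j-q_{ij}x_jx_i$ is a linear combination of products $x_sx_t$ and $x_tx_s$ with $s<j$.

Let $\PP\subset\OO$ be the span of the coefficients $\varphi(u^\nu v_\nu)$, where $u^\nu$ is the
matrix of $V_\nu$ and $v_\nu$ its highest-weight vector. This is a subalgebra, generated by the
coefficients with $\nu$ in a finite generating set of the monoid $X^+$.

Write $t_{\varphi,v}$ for one of these generators or for an entry of $T$, where $v$ has weight
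$\mu$ and $\varphi$ is supported in weight $\mu'$. Call $|\mu'|-|\mu|$ its level. By (R1), the
commutation relations of $\A$ and of $\PP$ have the form
\[ q^a\,t_{\varphi,v}\,t_{\varphi',v'}+\sum t_{\varphi E,v}\,t_{\varphi'F,v'}
  =q^b\,t_{\varphi',v'}\,t_{\varphi,v}+\sum t_{\varphi',Fv'}\,t_{\varphi,Ev}, \]
where $E$ and $F$ denote raising and lowering operators of non-zero weight. In $\PP$ the last
sum vanishes. Both $t_{\varphi E,v}$ and $t_{\varphi,Ev}$ have lower level than $t_{\varphi,v}$.
Ordering the generators by level, we see that the criterion applies to $\A$ and to the ordinary
tensor product $\A\ox\PP$.

The right coaction $\delta(a)=\sum a_{(0)}\ox a_{(1)}$ restricts to a homomorphism
$\A^+\to\A\ox\PP$. Let $h$ be the Haar functional of $\OO$, and define $r:\A\ox\PP\to\A$ by
\[ r(a\ox p)=\sum a_{(0)}\,h\bigl(a_{(1)}S(p)\bigr). \]
Then $r(1)=1$, and the antipode axiom gives $r(y\,\delta(b))=r(y)\,b$ for $b\in\A^+$. By Schur's
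lemma, $h\bigl(u^\kappa_{ij}S(u^\nu_{kl})\bigr)$ vanishes unless $\kappa=\nu$ and $i=l$. For the
elements of $\PP$, the index $l$ is that of the highest-weight vector. Hence $r$ takes values in
$\A^+$.

For a left ideal $K$ of $\A^+$ we now have $r\bigl((\A\ox\PP)\,\delta(K)\bigr)=K$. So $\A^+$ is
left Noetherian. Being connected and graded, it is finitely generated, and the generators may be
taken to be homogeneous weight vectors. Their weights are dominant, so those of weight zero
generate $\Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
We consider modules $M$ given as images of idempotent intertwiners $p$ of tensor powers of $V$,
and let $\Phi(M)$ be the image of $\Phi(p)$. Then $\Phi$ is an automorphism of the category of
these modules which preserves tensor products and braidings. Fix such a copy of each $V_\nu$,
$\nu\in X^+$, with $V_0=\CC$.

{\em The diagram automorphism.}\quad We have $\Phi(V_\nu)\cong V_{\tau\nu}$ for a bijection $\tau$
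of $X^+$ which fixes $\lambda$. Among the summands $V_\kappa$ of $V_\mu\ox V_\nu$, the exponent in
(R2) is largest exactly for $\kappa=\mu+\nu$, where it equals $2(\mu,\nu)$. Since $q$ is not a
root of unity, $\Phi$ preserves these exponents. Hence
\[ \tau(\mu+\nu)=\tau\mu+\tau\nu,\qquad(\tau\mu,\tau\nu)=(\mu,\nu), \]
and $\tau$ extends to an isometry of $X$. It preserves the set of differences $\mu+\nu-\kappa$ with
$V_\kappa\subseteq V_\mu\ox V_\nu$. These differences are sums of simple roots, and every simple
root occurs among them. So $\tau$ permutes the simple roots, and $\tau\in\Lambda$. After
conjugating $\Phi$ by $\tau_V^{-1}$ we may assume that $\tau=1$. We must then show that
$\Phi(f)=s^{b-a}f$ for some $s$.

{\em Normalisation.}\quad Choose isomorphisms $\Phi(V_\nu)\cong V_\nu$, the identity for $\nu=0$. Let
$\iota_{\mu\nu}:V_{\mu+\nu}\to V_\mu\ox V_\nu$ be the intertwiner taking $v_{\mu+\nu}$ to
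$v_\mu\ox v_\nu$. Then $\Phi(\iota_{\mu\nu})=\omega(\mu,\nu)\iota_{\mu\nu}$ for a 2-cocycle $\omega$
on $X^+$. It is symmetric, because $\Rc\,\iota_{\mu\nu}=q^{(\mu,\nu)}\iota_{\nu\mu}$.

A symmetric cocycle is a coboundary: it defines a commutative monoid whose group of fractions is
an abelian extension of the free group $X$ by $\CC^*$, and this splits. So we may rescale the
isomorphisms to make $\Phi$ fix every $\iota_{\mu\nu}$. By the same argument there are
lowest-weight vectors $w_\nu\in V_\nu$ with $\iota_{\mu\nu}(w_{\mu+\nu})=w_\mu\ox w_\nu$.

Put $\xi_{\mu\nu}=v_\mu\ox w_\nu$, a vector of weight $\mu-\nu^*$ which generates $V_\mu\ox V_\nu$.
Let $\ev_\kappa:V_\kappa\ox V_{\kappa^*}\to\CC$ be the intertwiner with value 1 on
$\xi_{\kappa\kappa^*}$, and write $\Phi(\ev_\kappa)=\zeta(\kappa)\ev_\kappa$. The map
\[ p_\kappa=(1\ox\ev_\kappa\ox1)(\iota_{\mu\kappa}\ox\iota_{\kappa^*\nu}):
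   V_{\mu+\kappa}\ox V_{\kappa^*+\nu}\to V_\mu\ox V_\nu \]
takes $\xi_{\mu+\kappa,\kappa^*+\nu}$ to $\xi_{\mu\nu}$, and $\Phi(p_\kappa)=\zeta(\kappa)p_\kappa$.
Since $\ev_{\mu+\kappa}=\ev_\mu\circ p_\kappa$, the function $\zeta$ is multiplicative.

{\em Construction of $Y$.}\quad Let $m\in M$ have weight $\beta$. For $\mu$ sufficiently far from the
walls and $\nu^*=\mu-\beta$, there is a unique intertwiner $g:V_\mu\ox V_\nu\to M$ with
$g(\xi_{\mu\nu})=m$. Uniqueness holds because $\xi_{\mu\nu}$ is a generator. Existence follows
because the dimension of the space of intertwiners is then the multiplicity of $\beta$ in $M$, as
it is classically. Put
\[ Y_M(m)=\zeta(\mu)^{-1}\,\Phi(g)(\xi_{\mu\nu}). \]
Replacing $g$ by $g\circ p_\kappa$ does not change this, so it is independent of $\mu$. The map
$Y_M:M\to\Phi(M)$ is linear and injective, it preserves weights, and $Y_\CC=1$. For every
intertwiner $f:M\to M'$ we have $Y_{M'}f=\Phi(f)Y_M$.

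Let $m'\in M'$ be represented in the same way by $g':V_{\mu'}\ox V_{\nu'}\to M'$. Define
\[ j:V_{\mu+\mu'}\ox V_{\nu+\nu'}\to V_\mu\ox V_\nu\ox V_{\mu'}\ox V_{\nu'} \]
by applying $\iota_{\mu\mu'}\ox\iota_{\nu\nu'}$ and braiding the two middle factors. By (R1) the
braiding takes $v_{\mu'}\ox w_\nu$ to a multiple of $w_\nu\ox v_{\mu'}$. So after rescaling, $j$
takes $\xi_{\mu+\mu',\nu+\nu'}$ to $\xi_{\mu\nu}\ox\xi_{\mu'\nu'}$. Also $\Phi(j)=j$. Representing
$m\ox m'$ by $(g\ox g')\circ j$, we find that $Y_{M\ox M'}=Y_M\ox Y_{M'}$. Hence $Y=Y_V$ satisfies
$\Phi(f)Y^{\ox a}=Y^{\ox b}f$ for all $f$.

{\em Identification of $Y$.}\quad The operator $Y\ox Y$ commutes with $\Rc$ and preserves the weights
of both factors. By (R1) it commutes with each $E_i\ox F_i$. Since $E_i$ and $F_i$ are non-zero on
$V$,
\[ YE_iY^{-1}=t_iE_i,\qquad YF_iY^{-1}=t_i^{-1}F_i \]
for some $t_i\in\CC^*$. Choose a character $t$ of $X$ with $t(\alpha_i)=t_i$, and let it act on
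weight spaces. Then $t^{-1}Y$ commutes with $\UU$, and so is a scalar $s$. The action of $t$
commutes with all intertwiners, and therefore $\Phi(f)=s^{b-a}f$.
\end{proof}

\end{document}
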